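\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\re}{r.e.\ }
\numberwithin{equation}{section}

\begin{document}
\title{Non-Splittings of Speedable Sets by Finite Injury}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chih proved that some speedable set has no splitting into two speedable sets. We give a short proof by a finite injury construction, with no priority tree.
\end{abstract}

\maketitle

\section{Introduction}
Blum's speed-up theorem \cite{Blum} shows that a recursive function need not have a best program. Blum and Marques \cite{BM} studied the same phenomenon for recursively enumerable (r.e.) sets. They called a set \emph{speedable} if each of its enumerations can be outrun, on infinitely many elements, by any prescribed recursive margin. Soare \cite{Soare77} removed running times from the definition: an \re set $A$ is nonspeedable exactly when $\emptyset'$ can decide which \re sets are contained in $A$.

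Friedberg \cite{Friedberg} showed that a nonrecursive \re set is always the disjoint union of two nonrecursive \re sets. Many results of this kind followed; see the survey of Downey and Stob \cite{DS}. B\"auerle and Remmel asked for the analogue in complexity theory.

\begin{quest}[\cite{BR}]
Is each speedable set the disjoint union of two speedable sets?
\end{quest}

This is so for hyperhypersimple sets, by a result of Downey, Jockusch, Lerman and Stob (see \cite{DS}), and for effectively speedable sets, by a result of Omanadze \cite{Omanadze}. Jahn \cite{Jahn} published a positive answer in general, but Downey found the argument to be in error, as reported in \cite{Chih}. Chih \cite{Chih} then proved that the answer is no.

Chih's proof, the only one we know of, is an infinite injury argument on a tree of strategies. For each split it selects a half to be made nonspeedable. Infinitary outcomes force the selection to be switched, and strategies to the left of the true path may act forever.

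Our aim is to give a simpler proof. We use a single sequence of markers, each of which moves finitely often. The construction never tests whether two sets form a split and never commits to a half. The half is chosen afterwards, by the pigeonhole principle.

Three ideas are taken from \cite{Chih}. A witness passes through a sequence of auxiliary sets on its way into the set being built. An \re set that enumerates a witness too early is defeated by keeping that witness out. A witness that appears in an \re set disjoint from the appropriate half of a split is hurried on. We also use the $e$-states of Friedberg's maximal set construction \cite{Friedberg}, in place of Chih's lexicographic switching, and the movement of witnesses resembles Lerman's pinball machine (see \cite{Soare87}). What replaces the tree is the rule in Definition \ref{def:block}, which decides whether to stop a witness by inspecting the states of finitely many earlier witnesses.

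Section 2 fixes notation and states the theorem. Section 3 contains the proof. Section 4, which the proof does not need, shows that the final choice of a half must be highly noneffective.

\section{Notation and splittings}
We use the notation of \cite{Soare87}. Thus $W_e$ is the $e$th \re set, $W_{e,s}$ is the finite part of it enumerated by stage $s$, and $\subseteq^*$ is inclusion up to a finite set. For $x\in W_e$, we write $\Phi_e(x)$ for the least $s$ with $x\in W_{e,s}$. We use the Limit Lemma freely: a function is recursive in $\emptyset'$ if and only if it is the pointwise limit of a uniformly recursive sequence of functions.

The \emph{$n$-state} of a number $x$ is the string $\sigma\in\{0,1\}^n$ such that, for $i<n$, $\sigma(i)=1$ if and only if $x\in W_i$. States are ordered lexicographically, with $0<1$. So if $k\le n$, the highest $n$-state occurring in a set extends the highest $k$-state occurring in that set.

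The next two definitions follow the conventions of \cite{Chih}. (Elsewhere the word ``semilow'' is usually applied to the complement of $A$.)

\begin{definition}\label{def:speed}
An \re set $A$ is \emph{nonspeedable} if there are an index $i$ with $W_i=A$ and a recursive function $h$ such that, whenever $W_j\subseteq^* A$,
\[\Phi_i(x)\le h(x,\Phi_j(x))\quad\text{for all but finitely many }x\in A\cap W_j.\]
Otherwise $A$ is \emph{speedable}.
\end{definition}

\begin{definition}
An \re set $A$ is \emph{semilow} if $\{e: W_e\subseteq A\}\le_T\emptyset'$.
\end{definition}

We include a proof of Soare's characterization for completeness.

\begin{lemma}[Soare \cite{Soare77}]\label{lem:soare}
An \re set $A$ is nonspeedable if and only if it is semilow.
\end{lemma}
\begin{proof}
Let $i$ and $h$ be as in Definition \ref{def:speed}. Then $W_j\subseteq A$ if and only if there is an $m$ such that every $x\in W_j$ enters $W_i$ by stage $\max\{m,h(x,\Phi_j(x))\}$. So the $\Pi_2$ condition $W_j\subseteq A$ is also $\Sigma_2$, and $A$ is semilow.

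Conversely, let $A=W_i$ be semilow. Take a recursive function $a$ such that $\lim_u a(j,m,u)$ is $1$ if $W_j\cap[m,\infty)\subseteq A$, and is $0$ otherwise. Let $h(x,s)$ be the least $u\ge x$ such that either $x\in W_{i,u}$, or $a(j,m,u)=0$ for all $j,m\le x$ with $x\in W_{j,s}$. If $x\notin A$, the second alternative holds for large $u$, so $h$ is total. If $W_j\subseteq^* A$, then $\lim_u a(j,m,u)=1$ for some $m$. Hence, for all large $x\in W_j$, the search for $h(x,\Phi_j(x))$ ends with the first alternative.
\end{proof}

Two \re sets $X,Y$ form a \emph{split} of $B$ if $X\cap Y=\emptyset$ and $X\cup Y=B$.

\begin{thm}[Chih \cite{Chih}]\label{thm:main}
There is a speedable set $B$ every split of which has a nonspeedable half.
\end{thm}

By Lemma \ref{lem:soare}, the theorem is equivalent to the following statement, which is the form we prove.

\begin{cor}[\cite{Chih}]\label{cor:main}
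There is an \re set $B$ that is not semilow, every split of which has a semilow half.
\end{cor}

\section{All splits at once}
We enumerate $B$ together with a set $D$ of discarded numbers, disjoint from $B$. For each $p\in\omega$ there is a \emph{marker} $p$, which has a \emph{witness} $x_p$ and a \emph{level} $\ell_p\le p$. A witness starts at level $p$ and can only descend. If it reaches level $0$, it enters $B$. A marker may be given a new witness finitely many times.

\subsection*{Requirements}
The final witnesses and levels will satisfy the following, for all $e$ and $n$.
\begin{itemize}
\item[$N_e$:] If $W_e\cap D=\emptyset$, then $\ell_p\le e$ whenever $x_p\in W_e$.
\item[$Q_n$:] If $\{p:\langle t,p\rangle\in W_n\}$ is finite for every $t$, then there is a $p$ with $\ell_p>0$ and $\langle \ell_p,p\rangle\notin W_n$.
\end{itemize}
Only finitely many markers will end at any one positive level. The $Q$-requirements prevent $\emptyset'$ from bounding these markers, and this will show that $B$ is not semilow.

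\subsection*{Strategies}
We first describe the idea informally. To meet $N_e$, we discard one witness that appears in $W_e$ while still above level $e$. To meet $Q_n$, we stop one marker at a suitable level; we then say that $Q_n$ \emph{holds} that marker.

Suppose that $X,Y$ is a split of $B$ and that $X$ is to be semilow. In deciding whether $W_e\subseteq X$, the only hard case is when $W_e$ misses $Y\cup D$. By $N_e$, we then need only consider witnesses stopped at levels $\le e$. So $Q_n$ should try not to stop a witness that lies in an \re set disjoint from $Y$. To guess which half plays the part of $Y$, it takes the highest $n$-state of the earlier witnesses that have reached $B$. At level $t$ it ignores the first $t$ markers, so that finitely many misleading witnesses spoil the guess at only finitely many levels. The precise rule is as follows.

\begin{definition}\label{def:block}
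Let $n<t<p$. The \emph{guess} $\sigma_{n,t,p}$ is the highest $n$-state occurring in
\[\{x_q : t\le q<p\text{ and }\ell_q=0\},\]
and is undefined if this set is empty. We say that $Q_n$ \emph{blocks $p$ at level $t$} if
\begin{itemize}
\item[(a)] $\langle t,p\rangle\notin W_n$;
\item[(b)] $Q_n$ holds no marker $q<p$; and
\item[(c)] $\sigma_{n,t,p}$ is defined, and $W_e\cap W_i\ne\emptyset$ whenever $e<p$, $x_p\in W_e$ and $\sigma_{n,t,p}(i)=1$.
\end{itemize}
The \emph{target} of $p$ is the greatest level at which some $Q_n$ blocks $p$, or $0$ if there is no such level.
\end{definition}

During stage $s$ we read this definition with the current witnesses, levels and holders, and with $W_{e,s}$ in place of each $W_e$, also in computing states. The target is then computable.

\subsection*{Construction}
To \emph{start} marker $p$, let $x_p$ be the least number that has never been a witness, set $\ell_p=p$, and declare that $p$ has no holder.

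At stage $s$, start marker $s$. Then, for $p=0,1,\dots,s$ in turn, compute the target $t$ of $p$ and carry out the first case that applies.
\begin{enumerate}
\item If there is an $e<\ell_p$ with $x_p\in W_{e,s}$ and $W_{e,s}\cap D=\emptyset$, put $x_p$ into $D$ on behalf of the least such $e$, and start $p$ again.
\item If $t>\ell_p$, put $x_p$ into $B$ and start $p$ again.
\item Otherwise set $\ell_p=t$. If $t>0$, the holder of $p$ is now the first $Q_n$ that blocks $p$ at level $t$. If $t=0$, then $p$ has no holder, and we put $x_p$ into $B$.
\end{enumerate}

\subsection*{Verification}
Every number is at some time the witness of exactly one marker. The level of a marker does not increase while it keeps the same witness. A current witness can be in $B$ only if its level is $0$, and then case (1) cannot apply to it. Hence $B\cap D=\emptyset$. At most one number enters $D$ on behalf of each $e$, since $W_e$ meets $D$ from then on.

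\begin{lemma}\label{lem:limit}
For each marker, case (3) applies at all sufficiently large stages, and the witness, level and holder are eventually constant.
\end{lemma}
\begin{proof}
We use induction on $p$. Case (1) applies to $p$ at most $p$ times. Choose a stage $s_0>p$ after which it never applies to $p$, and by which the following finitely many data have settled:
\begin{itemize}
\item the witnesses, levels and holders of the markers $q<p$, and the $p$-states of these witnesses;
\item the truth values of $\langle t,p\rangle\in W_n$ and of $W_e\cap W_i\neq\emptyset$, for $t,n,e,i<p$.
\end{itemize}
After $s_0$, as long as $p$ keeps its witness, the only change that matters in Definition \ref{def:block} is that $x_p$ may enter further sets $W_e$. This can remove blocks but cannot create them, so the target cannot increase.

If $p$ is started again after $s_0$, its level becomes $p$. Then case (3) applies at its next turn, and therefore at all later turns. So $x_p$ is eventually constant, and case (3) eventually always applies. Once the $p$-state of the final witness has settled, so have the level and the holder.
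\end{proof}

From now on, witnesses, levels and holders have their final values unless we say otherwise, and we read Definition \ref{def:block} with these values and the full sets $W_e$. For a given $p$, this reading agrees with the one at all large stages. Thus $\ell_p$ is the target of $p$, and if $\ell_p>0$, then $p$ is held by some $Q_n$ that blocks it at level $\ell_p$. The map $p\mapsto(x_p,\ell_p)$ is recursive in $\emptyset'$. Since each abandoned witness enters $B$ or $D$,
\begin{equation}\label{eq:comp}
\overline{B}=D\cup\{x_p:\ell_p>0\}.
\end{equation}
Each $N_e$ is satisfied, since otherwise case (1) would apply to some marker at all large stages.

\begin{lemma}\label{lem:count}
Each $Q_n$ holds at most one marker. For each $t$, at most $t$ markers satisfy $0<\ell_p\le t$. The set $Z=\{p:\ell_p=0\}$ is infinite.
\end{lemma}
\begin{proof}
The first claim follows from (b). The second follows from the first, since such a marker is held by some $Q_n$ with $n<t$. Suppose that $Z\subseteq[0,t)$. Then no guess is defined at any level $\ge t$, so every marker has level at most $t$. By the second claim $Z$ is cofinite, a contradiction.
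\end{proof}

For each $n$, let $\tau_n$ be the highest string that is the $n$-state of $x_p$ for infinitely many $p\in Z$. Fix $t_n>n$ such that
\begin{equation}\label{eq:tail}
\text{if $p\in Z$ and $p\ge t_n$, then the $n$-state of $x_p$ is at most $\tau_n$.}
\end{equation}

\begin{lemma}\label{lem:Q}
Each $Q_n$ is satisfied.
\end{lemma}
\begin{proof}
If $Q_n$ holds a marker, it is satisfied by (a). Suppose that it holds none and that its hypothesis is true. Let $t=t_n$. We can choose $p\in Z$ so large that
\begin{itemize}
\item $\langle t,p\rangle\notin W_n$, and
\item some $q\in Z$ with $t\le q<p$ has a witness of $n$-state $\tau_n$,
\end{itemize}
and such that $x_p$ itself has $n$-state $\tau_n$. By \eqref{eq:tail}, $\sigma_{n,t,p}=\tau_n$. Now (c) holds, because $x_p$ belongs to each of the intersections in question. Since (a) and (b) also hold, $Q_n$ blocks $p$ at level $t$. Hence $\ell_p\ge t>0$, contradicting $p\in Z$.
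\end{proof}

\begin{lemma}\label{lem:non}
$B$ is not semilow.
\end{lemma}
\begin{proof}
Let $M_{t,m}$ be the set of numbers that, at some point of the construction, are the witness of a marker $p\ge m$ whose current level is at most $t$. These sets are uniformly r.e. An element of $M_{t,0}\setminus B$ was either discarded on behalf of some $e<t$, or is a final witness $x_p$ with $0<\ell_p\le t$. So $M_{t,0}\setminus B$ is finite. Since each number serves only one marker, $M_{t,m}\subseteq B$ for all large $m$. Let $f(t)$ be the least $m$ with $M_{t,m}\subseteq B$.

Suppose that $B$ is semilow. Then $f\le_T\emptyset'$, so $f$ has a recursive approximation $(f_s)$. Choose $n$ with
\[W_n=\{\langle t,p\rangle : p<f_s(t)\text{ for some }s\}.\]
For each $t$, the sequence $f_s(t)$ is bounded, so the hypothesis of $Q_n$ holds. By Lemma \ref{lem:Q}, there is a marker $p$ of level $t>0$ with $\langle t,p\rangle\notin W_n$. Then $p\ge f(t)$, so $x_p\in M_{t,f(t)}\subseteq B$. This contradicts \eqref{eq:comp}.
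\end{proof}

\begin{lemma}\label{lem:split}
If $X,Y$ is a split of $B$, then $X$ or $Y$ is semilow.
\end{lemma}
\begin{proof}
Fix indices for $X$ and $Y$, and let $k$ exceed both. For every $p\in Z$ we have $x_p\in X\cup Y$, so $\tau_k(j)=1$ for one of the two indices $j$. By symmetry, assume that $Y=W_j$. By Lemma \ref{lem:count}, we can fix a bound $r$ on the markers held by the requirements $Q_n$ with $n<t_k$. Using this finite information, we show how $\emptyset'$ decides whether $W_e\subseteq X$.

First ask whether $W_e$ meets $Y\cup D$. If it does, then $W_e\not\subseteq X$. If it does not, search for a $q\in Z$ with $q\ge\max\{e,r\}$ such that $x_q$ has $k$-state $\tau_k$. The search ends, by the definition of $\tau_k$. We claim that
\[W_e\setminus X\subseteq\{x_0,\dots,x_q\}.\]
Given the claim, $\emptyset'$ finishes by testing these finitely many numbers.

An element of $W_e\setminus X$ lies outside $B\cup D$. By \eqref{eq:comp}, it is the witness $x_p$ of a marker of some level $t>0$, and $t\le e$ by $N_e$. Let $Q_n$ be the holder of $p$, and suppose that $p>q$. Since $p>r$, we have $n\ge t_k$, and so
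\[k<t_k\le n<t\le e\le q<p.\]
Thus $x_q$ is among the witnesses used to define $\sigma_{n,t,p}$, and by \eqref{eq:tail} none of them has a higher $k$-state. So $\sigma_{n,t,p}$ extends $\tau_k$, and in particular $\sigma_{n,t,p}(j)=1$. But $Q_n$ blocks $p$ at level $t$, while $e<p$ and $x_p\in W_e$. By (c), $W_e$ meets $W_j=Y$, a contradiction.
\end{proof}

Lemmas \ref{lem:non} and \ref{lem:split} prove Corollary \ref{cor:main}, and with it Theorem \ref{thm:main}.

\section{Further remarks and questions}
Although the construction is finite injury, the half chosen in Lemma \ref{lem:split} depends on $\tau_k$, which is found using $\emptyset'''$. No choice of $B$ allows this oracle to be lowered to $\emptyset''$.

\begin{prop}
Let $B$ be speedable. There is no partial $\emptyset''$-recursive function $c$ such that, whenever $X_0=W_i$ and $X_1=W_j$ form a split of $B$, the value $c(i,j)\in\{0,1\}$ is defined and $X_{c(i,j)}$ is nonspeedable.
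\end{prop}
\begin{proof}
Suppose that $c$ exists. Its graph is $\Sigma_3$. So, uniformly in $i$ and $j$, there are \re sets $V_0,V_1,\dots$ such that, for $a\in\{0,1\}$, $c(i,j)=a$ if and only if $V_w$ is infinite for some $w\equiv a\pmod 2$. Split $B$ as follows. When $x$ enters $B$ at stage $s$, find the least $w\le x$ with $|V_{w,s}|>x$, taking $w=0$ if there is none, and put $x$ into $X_{w\bmod 2}$. By the double recursion theorem, we may assume that $W_i=X_0$ and $W_j=X_1$.

Let $a=c(i,j)$, and let $w$ be least such that $V_w$ is infinite, so that $w\equiv a\pmod 2$. A sufficiently large $x$ can enter $X_{1-a}$ only at a stage $s$ with $|V_{w,s}|\le x$. Hence $X_{1-a}$ is recursive. Now $W_e\subseteq B$ if and only if $W_e\setminus X_{1-a}\subseteq X_a$, and $X_a$ is semilow. So $B$ is semilow, a contradiction.
\end{proof}

Two questions close \cite{Chih}. One, from \cite{DS}, asks for a non-low \re set all of whose nontrivial splits have two low halves. Chih and Downey \cite{CD} showed that there is no such set. The other asks whether Corollary \ref{cor:main} holds for semilow$_2$ sets, that is, for \re sets $A$ with $\{e: W_e\setminus A\text{ is infinite}\}\le_T\emptyset''$. The argument given here does not address that question.

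\end{document}
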